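\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\cR}{\mathcal{R}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}

\title{Additive Splittings\\ from the Rational Canonical Form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kleppe proved that a form $f$ of degree $d$ that involves all its variables is a sum of forms in independent sets of variables, or a specialization of such a sum, exactly when $\ann f$ has a minimal generator of degree $d$. He also proved that a nilpotent matrix of index $m$ in the associated algebra $M_f$ yields a degenerate splitting of length $m$. We give one short proof of both results. We perturb the invariant factors of a matrix in $M_f$ until their roots are distinct, and a single formula makes $f$ follow the perturbation. The construction works in every characteristic, needs only one parameter, and treats idempotent and nilpotent matrices alike.
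\end{abstract}

\section{Introduction}

Eigenvectors of a self-adjoint operator are orthogonal when their eigenvalues differ, so a diagonalizable self-adjoint operator breaks a quadratic form into pieces. The same happens in higher degree. We regard a form $f$ of degree $d$ as a symmetric $d$-linear function on a vector space $V$, and let
\[
  M_f=\{A\in\End V \mid f(Av_1,v_2,\dots,v_d)=f(v_1,Av_2,\dots,v_d)
  \text{ for all } v_1,\dots,v_d\}.
\]
A diagonalizable element of $M_f$ expresses $f$ as a sum of forms in independent sets of variables, a \emph{regular splitting}. An element that is not diagonalizable should then express $f$ as a specialization of such a sum, a \emph{degenerate splitting}. The difficulty is to deform the matrix and the form together. In section~\ref{sec:deg} we do this by one formula, equation~\eqref{eq:F}, and obtain the following over any field $k$.

\medskip\noindent
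\textbf{Theorem \ref{thm:deform}:}
\emph{Let $f$ be a form of degree $d\ge2$. Suppose the minimal polynomial of some $A\in M_f$ has degree $m$ and all its roots in $k$. Then $f=f_0$ for a form $f_t$ with coefficients in $k[t]$ that has a regular splitting of length $m$ over $k(t)$.}

\medskip
For nilpotent $A$ this gives \cite[theorem 4.5]{Kle}. Together with two dimension counts it gives the main theorem of Kleppe's thesis, \cite[corollary 4.7]{Kle}, which is stated there for $d\ge3$.

\medskip\noindent
\textbf{Theorem \ref{thm:main}:}
\emph{Let $k=\bar k$, and let $f$ be a form of degree $d\ge2$ with $\ann(f)_1=0$. Then $f$ has a regular or degenerate splitting of length at least two if and only if $\ann f$ has a minimal generator of degree $d$.}

\medskip
The earlier proofs first reduce to an idempotent or a nilpotent matrix and then make a separate analysis of the nilpotent case. Kleppe removes one summand at a time, by an induction on the index that uses a new parameter at each step. The proofs in \cite{BBKT} and \cite{HLYZ} give two summands, through the normal form $\sum_i x_i\,\p H(y)/\p y_i+G(y,z)$, which is attributed to Mammana in \cite{CFJ}. The work closest to ours is that of Canino, Flavi and Jelisiejew \cite{CFJ}. They prove that $f$ is a limit of sums with $m$ summands, as in theorem~\ref{thm:deform}, when $k=\bar k$, $\ann(f)_1=0$ and the characteristic is zero or greater than $d$. They separate the eigenvalues of $A$, and describe the nilpotent case by a normal form in which iterated differential operators are summed over partitions.

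Our contribution is the proof. It has no reduction to the nilpotent case, no induction, no normal form for $f$, and no poles that must be shown to cancel. It does not use that $M_f$ is an algebra. The only result we quote is the rational canonical form of a matrix.

Sections \ref{sec:add} and \ref{sec:reg} contain known material, with full proofs. This includes the description of all regular splittings by idempotents, although theorem~\ref{thm:main} does not depend on it. Section~\ref{sec:gen} extends the construction to partially symmetric tensors. The other topics of \cite{Kle}, such as resolutions, parameter spaces and splittings built from several matrices, are not discussed.

\subsection{Forms and annihilators}

Let $k$ be a field, $R=k[\p_1,\dots,\p_r]$ with $r\ge1$, and $V=R_1$. A \emph{form} of degree $d$ is an element of $\cR_d=\Hom_k(R_d,k)$, that is, a homogeneous polynomial in divided powers. In characteristic zero these are the usual homogeneous polynomials. Throughout, $d\ge2$. Setting $f(v_1,\dots,v_d)=f(v_1\cdots v_d)$ identifies $\cR_d$ with the space of symmetric $d$-linear functions on $V$. For $l\in V^*=\cR_1$, the form $l^{(d)}$ is given by $l(v_1)\cdots l(v_d)$.

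An element $D\in R_e$ acts on $f\in\cR_d$ by $(Df)(D')=f(DD')$. We write $R_e(f)=\{Df\mid D\in R_e\}$ and $\ann f=\{D\in R\mid Df=0\}$. Directly from the definition,
\begin{equation}\label{eq:perp}
  \ann(f)_e=R_{d-e}(f)^\perp \qquad (0\le e\le d).
\end{equation}
We call $f$ \emph{concise} if $\ann(f)_1=0$. The number of minimal generators of $\ann f$ in degree $d$ is
\[
  \beta_{1d}=\dim_k \ann(f)_d\big/R_1\ann(f)_{d-1}.
\]
Forms and endomorphisms are extended linearly to $V\otimes_kK$ for a field $K\supseteq k$ without change of notation.

\section{Additive splitting}\label{sec:add}

We use the terminology of \cite{Kle}.

\begin{defn}
A \emph{regular splitting of length $m$} of $f\in\cR_d$ is an expression $f=g_1+\dots+g_m$ with nonzero $g_j\in\cR_d$ such that the sum of the subspaces $R_{d-1}(g_j)\subseteq V^*$ is direct. A \emph{degenerate splitting of length $m$} is a family $f_t\in\cR_d[t_1,\dots,t_n]$, for some $n\ge1$, with $f_0=f$ and with a regular splitting of length $m$ over $k(t_1,\dots,t_n)$.
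\end{defn}

A regular splitting is also a degenerate one, by way of the constant family.

Given a decomposition $V=V_1\oplus\dots\oplus V_m$, we say that a form $g$ is \emph{supported on $V_j$} if $V_i\subseteq\ann(g)_1$ for all $i\ne j$. By \eqref{eq:perp}, this means that $R_{d-1}(g)$ lies in the $j$th summand of the dual decomposition of $V^*$. Independent subspaces of $V^*$ can be enlarged to a decomposition of $V^*$. Hence a sum $f=g_1+\dots+g_m$ of nonzero forms is a regular splitting if and only if, for some decomposition of $V$, each $g_j$ is supported on $V_j$.

\begin{defn}
For $f\in\cR_d$ and $A\in\End V$ let
\[
  \gamma_f(A)(v_1,\dots,v_d)=f(Av_1,v_2,\dots,v_d),
\]
and let $M_f$ be the vector space of all $A$ for which $\gamma_f(A)$ is symmetric.
\end{defn}

Since $\gamma_f(A)$ is always symmetric in its last $d-1$ arguments, this is the space of the introduction. An element $A\in M_f$ may be moved from any argument of $f$ to any other. Therefore
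\begin{equation}\label{eq:move}
  f\bigl(q_1(A)v_1,\dots,q_d(A)v_d\bigr)
  =f\bigl((q_1\cdots q_d)(A)v_1,v_2,\dots,v_d\bigr)
\end{equation}
for all polynomials $q_1,\dots,q_d\in k[z]$. In particular, $M_f$ contains every polynomial in $A$.

\begin{rem}
The space $M_f$ is Harrison's \emph{center} \cite{Har}, called the \emph{centroid} in \cite{CFJ}. Writing $A\p_i=\sum_jA_{ij}\p_j$, the condition $A\in M_f$ says that every $\p_i\cdot A\p_j-\p_j\cdot A\p_i$ annihilates $f$. This is the matrix definition used in \cite{Kle}. The next lemma is the concise case of \cite[lemma 2.17]{Kle}.
\end{rem}

\begin{lem}\label{lem:dim}
If $f$ is concise, then $\gamma_f$ is injective and $\dim_kM_f=1+\beta_{1d}$.
\end{lem}

\begin{proof}
If $\gamma_f(A)=0$, then $AV\subseteq\ann(f)_1=0$. A form $g\in\cR_d$ vanishes on $R_1\ann(f)_{d-1}$ if and only if $vg$ vanishes on $\ann(f)_{d-1}$ for every $v\in V$. By \eqref{eq:perp}, this means that every $vg$ lies in $R_1(f)$, that is, $g=\gamma_f(A)$ for some $A\in\End V$. Thus $\gamma_f(M_f)=(R_1\ann(f)_{d-1})^\perp$. This space has dimension $1+\beta_{1d}$, because $\ann(f)_d$ is a hyperplane in $R_d$.
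\end{proof}

\section{Regular splittings}\label{sec:reg}

The following lemma is all that section~\ref{sec:deg} needs from this one.

\begin{lem}\label{lem:proj}
Let $V=V_1\oplus\dots\oplus V_m$, with projections $E_1,\dots,E_m$. Then $f=g_1+\dots+g_m$ for some forms $g_j$ supported on $V_j$ if and only if every $E_j$ belongs to $M_f$. In that case $g_j=\gamma_f(E_j)$.
\end{lem}

\begin{proof}
Given such $g_j$, we have $f(E_jv_1,v_2,\dots,v_d)=g_j(v_1,\dots,v_d)$, which is symmetric. Conversely, if every $E_j$ is in $M_f$, then $\gamma_f(E_j)$ is a form annihilated by $\ker E_j$, and $\sum_j\gamma_f(E_j)=f$.
\end{proof}

A \emph{complete set of orthogonal idempotents} is the set of projections of a decomposition of $V$ into nonzero subspaces. The next result is \cite[theorem 3.7]{Kle}. It goes back to Harrison \cite{Har}, and the argument is the standard one.

\begin{thm}\label{thm:reg}
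Let $f\in\cR_d$ be concise. Then $\{E_j\}\mapsto\{\gamma_f(E_j)\}$ is a bijection from the complete sets of orthogonal idempotents in $M_f$ to the regular splittings of $f$. If $d\ge3$, there is a unique regular splitting of maximal length, and all others arise from it by grouping summands.
\end{thm}

\begin{proof}
The bijection follows from lemma~\ref{lem:proj} and the injectivity of $\gamma_f$. Let $d\ge3$ and $A,B\in M_f$. Suppressing all but three arguments, we have
\[
  f(ABu,v,w)=f(Bu,v,Aw)=f(u,Bv,Aw)=f(Au,Bv,w).
\]
The last expression equals both $f(u,ABv,w)$ and $f(BAu,v,w)$. Hence $AB\in M_f$ and $AB=BA$. Given two complete sets $\{E_i\}$ and $\{E_j'\}$ in $M_f$, the nonzero products $E_iE_j'$ therefore form a complete set in $M_f$ that refines both. A complete set has at most $r$ elements, so one of maximal size exists and refines all the others.
\end{proof}

\section{Degenerate splittings}\label{sec:deg}

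We recall the rational canonical form \cite[chapter XIV, \S2]{Lang}. For every $A\in\End V$ there are nonzero vectors $e_1,\dots,e_s$ such that $V=\bigoplus_ik[A]e_i$, and such that the monic generators $p_i$ of the ideals $\{q\in k[z]\mid q(A)e_i=0\}$ satisfy $p_1\mid p_2\mid\dots\mid p_s$. The last of these invariant factors is the minimal polynomial of $A$. If $m_i=\deg p_i$, then the vectors $A^ae_i$ with $0\le a<m_i$ form a basis of $V$.

\begin{thm}\label{thm:deform}
Let $d\ge2$ and $f\in\cR_d$. Suppose the minimal polynomial of some $A\in M_f$ has degree $m$ and all its roots in $k$. Then there is an $f_t\in\cR_d[t]$ with $f_0=f$ that has a regular splitting of length $m$ over $K=k(t)$.
\end{thm}

\begin{proof}
\emph{Step 1: the matrix.} Take $e_i$, $p_i$ and $m_i$ as above. Since each $p_i$ divides the next, we can list the roots $\lambda_1,\dots,\lambda_m$ of $p_s$, with multiplicity, so that $p_i=\prod_{j\le m_i}(z-\lambda_j)$ for all $i$. Put
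\[
  P_i=\prod_{j\le m_i}(z-\lambda_j-t^j).
\]
In the basis $\{A^ae_i\}$, the matrix of $A$ is block diagonal, and its blocks are the companion matrices of the $p_i$. Replace them by the companion matrices of the $P_i$, and call the result $A_t$. It has entries in $k[t]$, and $A_0=A$. Moreover, $A_t^ae_i=A^ae_i$ for $a<m_i$, and
\[
  V\otimes_kK=\bigoplus_iK[A_t]e_i\cong\bigoplus_iK[z]/(P_i),
  \qquad P_1\mid P_2\mid\dots\mid P_s.
\]
The minimal polynomial $P_s$ of $A_t$ has $m$ distinct roots in $K$.

\smallskip
\emph{Step 2: the form.} We define $F$ by moving all polynomials in $A_t$ to the smallest block present. For $q_1,\dots,q_d\in K[z]$ let
\begin{equation}\label{eq:F}
  F\bigl(q_1(A_t)e_{i_1},\dots,q_d(A_t)e_{i_d}\bigr)
  =f\bigl((q_1\cdots q_d)(A_t)e_{j_1},e_{j_2},\dots,e_{j_d}\bigr),
\end{equation}
where $j_1\le\dots\le j_d$ are the indices $i_1,\dots,i_d$ in increasing order. The right-hand side is $K$-linear in each $q_\nu$. It vanishes when $P_{i_\nu}$ divides $q_\nu$, because $P_{j_1}$ divides $P_{i_\nu}$. So \eqref{eq:F} defines a $d$-linear function on $V\otimes_kK$.

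The right-hand side depends only on the product $q_1\cdots q_d$ and on the unordered list of indices. Hence $F$ is symmetric and $A_t\in M_F$.

Taking $q_\nu=z^{a_\nu}$ with $a_\nu<m_{i_\nu}$ gives the values of $F$ on our basis of $V$. They lie in $k[t]$. At $t=0$ they are the values of $f$, by \eqref{eq:move} and the symmetry of $f$. Thus $F\in\cR_d[t]$, and $F$ specializes to $f$.

\smallskip
\emph{Step 3: the splitting.} The space $V\otimes_kK$ is the direct sum of the $m$ eigenspaces $V_j$ of $A_t$. The projections are polynomials in $A_t$, so they belong to $M_F$. By lemma~\ref{lem:proj}, $F=g_1+\dots+g_m$ with $g_j$ supported on $V_j$. If some $g_j$ is zero, replace it by $t\,l^{(d)}$, where $l\ne0$ is a linear form that vanishes on the other eigenspaces, scaled to have coefficients in $k[t]$. This does not affect the specialization at $t=0$, and the resulting sum is the required $f_t$.
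\end{proof}

\begin{rem}
The plan of deforming $A$ together with $f$ is Kleppe's \cite[chapter 4]{Kle}. Step 1 is the familiar deformation that keeps the degrees of the invariant factors fixed, as in the theory of sheets of matrices \cite{Kra}. The new ingredient is step 2, which has the following explanation. The forms $f$ with $A\in M_f$ are the $k$-linear functionals on
\[
  \operatorname{Sym}^d_{k[z]}V\cong\bigoplus_{j_1\le\dots\le j_d}k[z]/(p_{j_1}),
\]
where $z$ acts as $A$. The dimension of this space depends only on the degrees $m_i$, so every such form survives the deformation.
\end{rem}

\begin{cor}[{\cite[theorem 4.5]{Kle}}]
Let $f\in\cR_d$, and suppose $A\in M_f$ satisfies $A^{n+1}=0$ and $A^n\ne0$, where $n\ge1$. Then $f$ is the specialization at the origin of a form in $\cR_d[t_1,\dots,t_n]$ that has a regular splitting of length $n+1$ over $k(t_1,\dots,t_n)$.
\end{cor}

\begin{proof}
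The minimal polynomial of $A$ is $z^{n+1}$. Apply theorem~\ref{thm:deform} with $t=t_1$. A regular splitting remains one over a larger field.
\end{proof}

The converse direction is the usual semicontinuity argument, cf.\ \cite[lemma 4.2]{Kle}.

\begin{lem}\label{lem:bound}
If $f$ has a degenerate splitting $f_t$ of length $m$, then $\dim_kM_f\ge m$.
\end{lem}

\begin{proof}
By lemma~\ref{lem:proj}, $M_{f_t}$ contains $m$ nonzero orthogonal projections, and these are linearly independent over $k(t_1,\dots,t_n)$. The linear system that defines $M_{f_t}$ has coefficients in $k[t_1,\dots,t_n]$, and at the origin it becomes the system that defines $M_f$. Its rank cannot increase under this specialization.
\end{proof}

\begin{thm}\label{thm:main}
Let $k=\bar k$ and $d\ge2$, and let $f\in\cR_d$ be concise. Then $f$ has a regular or degenerate splitting of length at least two if and only if $\beta_{1d}>0$.
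\end{thm}

\begin{proof}
By lemma~\ref{lem:dim}, $\beta_{1d}>0$ if and only if $\dim_kM_f\ge2$. A splitting of length at least two implies this inequality by lemma~\ref{lem:bound}. Conversely, the inequality gives a non-scalar $A\in M_f$. Its minimal polynomial has degree at least two, and theorem~\ref{thm:deform} applies.
\end{proof}

\begin{rem}
In \cite{BBKT}, degenerate splittings are replaced by the Zariski closure of the set of forms with a regular splitting of length at least two. That version of theorem~\ref{thm:main} follows as well. The condition $\dim_kM_f\ge2$ is given by the vanishing of minors, so it holds on the closure. In the other direction, the splitting of $f_t$ specializes to a regular splitting for all but finitely many $t\in k$.
\end{rem}

\begin{exmp}
Let $A\p_i=\p_{i+1}$ for $i<r$ and $A\p_r=0$, and let $x_1,\dots,x_r$ be the dual basis of $V^*$. Define $f(\p_{a_1+1},\dots,\p_{a_d+1})$ to be $1$ if $\sum a_\nu=r-1$, and $0$ otherwise. For $r=3$ this is $f=x_1^{(d-1)}x_3+x_1^{(d-2)}x_2^{(2)}$. Then $A\in M_f$, and there is one block, with $e_1=\p_1$ and $P=P_1=\prod_{j=1}^r(z-t^j)$. The right-hand side of \eqref{eq:F} is the coefficient of $z^{r-1}$ in the remainder of $q_1\cdots q_d$ modulo $P$. Lagrange interpolation turns this into
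\[
  f_t=\sum_{j=1}^r\frac{1}{P'(t^j)}
  \bigl(x_1+t^jx_2+\dots+t^{(r-1)j}x_r\bigr)^{(d)}.
\]
Each summand has a pole at $t=0$ when $r\ge2$. Equation~\eqref{eq:F} produces their sum directly, which is why no cancellation had to be checked.
\end{exmp}

\section{Generalizations}\label{sec:gen}

Equation~\eqref{eq:F} also respects extra gradings. Let $V=U_1\oplus\dots\oplus U_c$, and let $\delta=(d_1,\dots,d_c)$ have sum $d$. We say that $f$ has \emph{multidegree} $\delta$ if it vanishes on every $d$-tuple of vectors from $U_1\cup\dots\cup U_c$ that does not have exactly $d_b$ entries in $U_b$ for each $b$. Such forms are the partially symmetric tensors, and those with $\delta=(1,\dots,1)$ are the ordinary tensors. The following statement is proved in \cite{CFJ} over algebraically closed fields of characteristic zero or greater than every $d_b$. Here $k$ is arbitrary.

\begin{prop}
Let $f$ be concise of multidegree $\delta$. Suppose $A\in M_f$ preserves every $U_b$ and has minimal polynomial $z^m$. Then $f_t$ in theorem~\ref{thm:deform} can be chosen so that all its $m$ summands have multidegree $\delta$.
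\end{prop}

\begin{proof}
Choose a Jordan basis for $A$ in each $U_b$, and order all the blocks by size. This is a rational canonical form of $A$ in which each $e_i$ lies in some $U_b$. Then $A_t$ preserves every $U_b\otimes_kK$, so $F$ has multidegree $\delta$ by \eqref{eq:F}. The same holds for each $g_j=\gamma_F(E_j)$, since the projection $E_j$ is a polynomial in $A_t$. Finally, the map $v\mapsto vF$ is injective because its specialization $v\mapsto vf$ is. Hence $F$ is concise, no $g_j$ is zero, and step 3 gives $f_t=F$.
\end{proof}

\end{document}
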